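\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\X}{\bm{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

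\title{Optimal eigenvalue inference for spectral density matrices beyond Daniell smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider $n$ observations of a $d$-dimensional stationary time series whose auto-covariances beyond lag $K$ sum to $O(K^{-\gamma})$ in operator norm. For $n^\alpha\le d\le n^2$ we prove that the minimax rate for estimating the eigenvalues of the spectral density matrix $F(\theta)$, in normalized $\ell^p$-distance with $p<\infty$, is
$$\frac{\log\big(1+(d/n)^{\gamma/(2\gamma+1)}\big)}{\log d}\ .$$
A single estimator attains this rate at all frequencies simultaneously and without knowledge of $\gamma$, for non-Gaussian linear processes as well as for nonlinear processes with dependent components.

We also prove that Marchenko-Pastur inversion is not rate optimal. For $d\le n$, no function of the Daniell smoothed periodogram attains this rate at frequency zero, whatever the bandwidth. The optimal estimator combines many bandwidths by analytic continuation and removes the high-dimensional bias by giving complex weights to blocks of the sample.
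\end{abstract}

\section{Introduction}
The eigenvalues of the spectral density matrix $F(\theta)$ of a stationary time series are the spectra of its dynamic principal components (\cite{Bri}). They underlie dimension reduction in the frequency domain and tests for the number of dynamic factors (\cite{Ona}). In practice they are replaced by the eigenvalues of the Daniell smoothed periodogram $S(\theta)$, which averages $2m+1$ neighboring periodograms. This matrix resembles a sample covariance matrix of $2m+1$ observations, and its eigenvalues become inconsistent once the dimension $d$ is comparable to $m$.

One remedy is to assume sparsity (see e.g.\ \cite{FLLY}). Another is to describe the distortion of the eigenvalues and undo it. The Marchenko-Pastur law for $S(\theta)$ was proved in \cite{LR} for independent components. Deitmar \cite{De24} proved it for linear processes with dependent components and $d\asymp m\asymp n^\alpha$, $\alpha<1$, and proposed to recover the eigenvalues of $F(\theta)$ with the inversion methods known for independent samples. This raises three questions. In which dimensions can the eigenvalues be recovered? At which rate? Is inverting the law of $S(\theta)$ the right way to do so?

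This paper answers the three questions, without sparsity or simultaneous diagonalizability. Recovery is possible precisely when $d\le n^{1+o(1)}$. We determine the optimal rate up to constants and attain it adaptively and uniformly in $\theta$. Finally, every estimator computed from a single smoothed periodogram misses this rate by a diverging factor when $d\le n$.

\subsection{Model and notation}
Let $(X_t)_{t\in\Z}$ be a centered, weakly stationary time series in $\R^d$ and put
$$\Gamma(k)=\E[X_0X_k^\top]\ ,\qquad F(\theta)=\sum_{k\in\Z}e^{ik\theta}\Gamma(k)\ .$$
We observe $\X=[X_0,\dots,X_{n-1}]$. The dimension and the process may depend on $n$. With the Fourier vectors $v_j=n^{-1/2}(e^{-2\pi ijt/n})_{t=0}^{n-1}$, the Daniell smoothed periodogram with bandwidth $m\in\N$, $2m+1\le n$, is
$$S(\theta)=\frac1{2m+1}\sum_{|j-j_\theta|\le m}\X v_jv_j^*\X^\top\ ,$$
where $2\pi j_\theta/n$ is the Fourier frequency nearest to $\theta$.

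\begin{definition}[Linear and nonlinear processes]\label{Def_Processes}
Let $\gamma,\cK_0>0$ and let $\psi_k\ge0$ satisfy $\sum_{k\ge K}\psi_k\le\cK_0(K+1)^{-\gamma}$ for all $K\in\N_0$.
\begin{itemize}
\item[a)] A \emph{linear process} has the form $X_t=\sum_{k\ge0}\Psi_k\eta_{t-k}$ with $\Psi_k\in\R^{d\times d}$ and $\|\Psi_k\|\le\psi_k$. The entries $(\eta_t)_i$ are independent and centered with variance one, and each of their moments is bounded uniformly in $t,i,n$.
\item[b)] A \emph{nonlinear process} is a centered process $X_t=g(\eta_t,\eta_{t-1},\dots)$, where the $\eta_t$ are i.i.d.\ standard Gaussian vectors of any dimension and $\|g(y)-g(y')\|\le\sum_k\psi_k\|y_k-y_k'\|$.
\end{itemize}
We write $\cG_\gamma$ for the set of linear processes with Gaussian innovations and $\cK_0=1$.
\end{definition}

The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\tr}$. For a square matrix, $\Im M=(M-M^*)/2i$. The vector $\lambda(A)$ lists the eigenvalues of a Hermitian matrix $A$ in increasing order. For $x\in\R^d$ we set $|x|_p=(d^{-1}\sum_i|x_i|^p)^{1/p}$ and $|x|_\infty=\max_i|x_i|$. Thus $|\lambda(A)-\lambda(A')|_p$ is the Wasserstein distance $\mathcal W_p$ between two empirical spectral distributions. For deterministic $W\in\C^{n\times n}$, indexed by $\{0,\dots,n-1\}$, let
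$$Q(W)=\X W\X^\top-\E[\X W\X^\top]\ ,\qquad \sigma(W)=d\|W\|+\sqrt d\,\|W\|_F\ .$$
The two rates of this paper are
$$\eps_n=\frac{\log\big(1+(d/n)^{\gamma/(2\gamma+1)}\big)}{\log d}\ ,\qquad\bar\eps_n=\min\big\{1,(d/n)^{\gamma/(2\gamma+1)}\big\}\ .$$

\subsection{Marchenko-Pastur inversion}
For independent samples with $d/n\to c$, consistent estimators of the population spectrum were obtained by inverting the Marchenko-Pastur equation in \cite{EK,LW}. Kong and Valiant \cite{KV} used the moment estimators of \cite{LNW} to obtain finite-sample bounds and consistency for $d\le n^{1+o(1)}$. Faster rates for smooth or holomorphic test functions are found in \cite{Ko,De25}. The latter paper also gives numerical evidence that the whole distribution cannot be estimated faster than $1/\log n$.

For time series, limit laws of sample auto-covariance matrices are known under simultaneous diagonalizability (\cite{LAP}). Without it they are in general not of Marchenko-Pastur type (\cite{BB}). Bounds in operator norm give, by Weyl's inequality, at best the rate $\bar\eps_n$, which does not vanish for $d\ge n$. We know of no earlier bound on the eigenvalues of $F(\theta)$ that improves on $\bar\eps_n$ without structural assumptions.

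\subsection{Several bandwidths and complex weights}
If one first smooths and then inverts, the smoothing bias $(m/n)^\gamma$ must be balanced against the cost of inversion from $2m+1$ samples. This does not lead to $\eps_n$, even with an ideal inversion method. Our estimator starts from a bandwidth whose bias is $\log d$ times larger than the final error. It adds the longer lags with damping factors $s^l$, where $s$ is small and complex and $l$ is the dyadic scale of the lag. It then estimates the spectral distribution as an analytic function of $s$ and extrapolates to $s=1$.

Several ingredients have precedents. Complex-valued noise is used to cancel bias in \cite{Ste}, and our weights are the complex step sizes that turn Euler's scheme into a Taylor scheme (cf.\ \cite{GJM}). Averaging over their permutations produces cyclic U-statistics as in \cite{LNW,KV}. Higher-order terms of mixed resolution appear in \cite{RLTV}, and adaptation is by Lepski's method \cite{Le}. The lower bounds use moment matching (\cite{LNS,KV}). They exchange one Haar-distributed direction at a time, a device used for quantum states in \cite{Wa}.

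\section{Main results}

\begin{assumption}\label{Ass}
Fix $\alpha,\gamma_0\in(0,1]$ and positive constants $\cK$ and $(C_\nu)_{\nu\ge2}$.
\begin{itemize}
\item[A1)] \textit{Growth of the dimension:} $n^\alpha\le d\le n^2$.
\item[A2)] \textit{Decay of the auto-covariances:} For some $\gamma\ge\gamma_0$ and all $K\in\N_0$,
$$\sum_{|k|\ge K}\|\Gamma(k)\|\le\cK(K+1)^{-\gamma}\ .$$
\item[A3)] \textit{Concentration of quadratic forms:} For all $\nu\ge2$, $B\in\C^{d\times d}$ and $W\in\C^{n\times n}$,
$$\|\tr(BQ(W))\|_{L^\nu}\le C_\nu\|B\|_F\|W\|_F\ ,\qquad\bP\big(\|Q(W)\|>\cK\sigma(W)\big)\le C_\nu n^{-\nu}\ .$$
\item[A4)] \textit{Fading memory:} There are independent random elements $(\eta_t)_{t\in\Z}$ such that $X_t$ is a function of $(\eta_u)_{u\le t}$. If $q\in\N$, $t_0\in\Z$ and $W_{t,t'}=0$ unless $t,t'\ge t_0+q$, then for all $\nu\ge2$,
$$\Big\|\,\big\|Q(W)-\E[Q(W)\mid(\eta_t)_{t\ge t_0}]\big\|\,\Big\|_{L^\nu}\le C_\nu\,q^{-\gamma_0}\sigma(W)\ .$$
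\end{itemize}
\end{assumption}

\begin{lemma}[Admissible processes]\label{Lem_Examples}
Under (A1), the processes of Definition \ref{Def_Processes} with $\gamma\ge\gamma_0$ satisfy (A2)--(A4). The constants depend only on $\alpha$, $\cK_0$ and the moment bounds of the innovations.
\end{lemma}

\begin{remark}[Discussion of assumptions]
Definition \ref{Def_Processes} (a) contains the processes of \cite{De24}. The restrictions $\alpha>\frac12$ and $\gamma>1$ imposed there for non-Gaussian innovations are not needed, nor is convergence of the population spectral distribution. Part (b) contains the centered versions of nonlinear autoregressions $X_t=\phi(X_{t-1})+\eta_t$ with a strict contraction $\phi$.
\end{remark}

Our first result is the upper bound.

\begin{theorem}[Adaptive estimation at all frequencies]\label{Thm_Upper}
Fix $p\in[1,\infty)$ and $D>0$. There are an estimator $\hat\lambda:[0,2\pi)\to\R^d$ and a constant $C$ such that, under Assumption \ref{Ass}, with probability at least $1-Cn^{-D}$,
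$$\sup_\theta|\hat\lambda(\theta)-\lambda(F(\theta))|_p\le C\eps_n\qquad\text{and}\qquad\sup_\theta|\hat\lambda(\theta)-\lambda(F(\theta))|_\infty\le C\bar\eps_n\ .$$
The estimator and $C$ depend on $p,D,\alpha,\gamma_0,\cK,(C_\nu)$, but not on $\gamma$.
\end{theorem}

Neither rate can be improved, even for Gaussian data, known $\gamma$ and one frequency.

\begin{theorem}[Minimax lower bound]\label{Thm_Lower}
Let $\gamma>0$ and suppose (A1) holds. There is $c=c(\gamma)>0$ such that for all large $n$, every $\theta$ and every estimator $\hat\lambda=\hat\lambda(\X)$,
$$\sup_{\cG_\gamma}\bP\big(|\hat\lambda-\lambda(F(\theta))|_1\ge c\eps_n\big)\ge\frac13\ ,\qquad\sup_{\cG_\gamma}\bP\big(|\hat\lambda-\lambda(F(\theta))|_\infty\ge c\bar\eps_n\big)\ge\frac13\ .$$
\end{theorem}

The third result concerns all procedures that see the data through one smoothed periodogram.

\begin{theorem}[One bandwidth is not enough]\label{Thm_Barrier}
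Let $\gamma>0$ and suppose (A1) holds. There is $c=c(\gamma)>0$ such that for all large $n$, every deterministic bandwidth $m$ and every measurable function $\hat\lambda$ of $S(0)$,
$$\sup_{\cG_\gamma}\bP\big(|\hat\lambda-\lambda(F(0))|_1\ge c\beta_m\big)\ge\frac13\ ,\qquad\beta_m=\min\Big\{\Big(\frac mn\Big)^\gamma,\sqrt{\frac md}\Big\}+\frac{\log(1+\sqrt{d/m})}{\log d}\ .$$
If $d\le n$, then $\min_m\beta_m\ge c\,\eps_n\log\log n$. If $d\le n(\log n)^{-1/\gamma}$, then $\min_m\beta_m\ge c\,\eps_n(\log n)^{1/(2\gamma+1)}$.
\end{theorem}

\begin{remark}[Consequences]
Since $|\cdot|_1\le|\cdot|_p$, the minimax rate is $\eps_n$ for every finite $p$. It equals $\bar\eps_n/\log n$ up to constants for $d\le n$, and in particular $1/\log n$ for $d\asymp n$. For $d>n^2$, Theorem \ref{Thm_Lower} applied with $\lceil\sqrt d\rceil\ge n$ observations gives a constant lower bound. Hence, for $d\ge n^\alpha$, uniformly consistent estimation in $|\cdot|_p$ is possible if and only if $\limsup\log d/\log n\le1$.

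Proposition \ref{Prop_Fixed} below allows general coefficients in place of $e^{ik\theta}$. The bounds of Theorem \ref{Thm_Upper} therefore also hold for the eigenvalues of a symmetrized auto-covariance matrix $\frac12(\Gamma(k)+\Gamma(k)^\top)$ of fixed lag, where the Marchenko-Pastur law is unavailable. We make no claim of numerical efficiency, as the estimator averages over about $(\log d)!$ permutations.
\end{remark}

The place of the Marchenko-Pastur equation is taken by the following weights and by a moment bound that assumes nothing about time series.

\begin{lemma}[Complex weights]\label{Lem_Weights}
For $R\in\N$ define $w_1,\dots,w_R\in\C$ by $\prod_{a=1}^R(1+w_az)=\sum_{j=0}^Rz^j/j!$. Then $|w_a|\le4/R$, $\sum_aw_a=1$, and $\sum_aw_a^j=0$ for $2\le j\le R$.
\end{lemma}

We write $\langle\cdot\rangle_\tau$ for the average over all permutations $\tau$ of $\{1,\dots,R\}$.

\begin{theorem}[Bias removal by complex weights]\label{Thm_Weights}
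Let $R\le d$ and $\nu\ge2$. Let $\Delta_1,\dots,\Delta_R$ be independent centered random matrices in $\C^{d\times d}$ with
$$\|\tr(B\Delta_a)\|_{L^\nu}\le\kappa\sqrt{R/d}\,\|B\|_F\qquad\text{for all }B\in\C^{d\times d}\ ,$$
and put $N_\tau=\sum_aw_{\tau(a)}\Delta_a$. For $A\in\C^{d\times d}$ and $t\in\R$, let $y_j(t)$ be the coefficient of $z^j$ in $\langle d^{-1}\tr e^{-it(A+zN_\tau)}\rangle_\tau$. Then, with a constant $C(\nu)$ depending only on $\nu$,
$$\|y_j(t)\|_{L^\nu}\le\frac{e^{|t|\|\Im A\|}}{d}\,\frac{(C(\nu)\kappa|t|)^j}{j!}\qquad\text{for }1\le j\le R\ .$$
\end{theorem}

\begin{remark}[Application of the complex weights]
If the matrices $S_a=A+\Delta_a$ are observed, then so is $A+N_\tau=\sum_aw_{\tau(a)}S_a$. With the usual weights $1/R$, the coefficient of $z^2$ can be of order $\kappa^2t^2$. This is the leading Marchenko-Pastur bias. With the complex weights, each of the first $R$ coefficients carries a factor $1/d$.
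\end{remark}

\section{Proof of Theorem \ref{Thm_Weights}}
Write $R^{\underline j}=R(R-1)\cdots(R-j+1)$, so that $R^{\underline j}\ge(R/e)^j$.

\medskip\noindent\textit{Reduction to a U-statistic:}\\
Suppose $(a_1,\dots,a_j)$ takes $k$ distinct values with multiplicities $\mu_1,\dots,\mu_k$. Then
$$\langle w_{\tau(a_1)}\cdots w_{\tau(a_j)}\rangle_\tau=\frac1{R^{\underline k}}\sum_{b_1,\dots,b_k\text{ distinct}}w_{b_1}^{\mu_1}\cdots w_{b_k}^{\mu_k}\ .$$
By inclusion-exclusion, the sum is a linear combination of products of power sums, one for each set partition of $\{1,\dots,k\}$. A block $P$ contributes the power sum of order $\sum_{i\in P}\mu_i\le R$, and the partition into singletons has coefficient one. By Lemma \ref{Lem_Weights}, the sum is one if all $\mu_i=1$, and zero otherwise. Every $j$-linear form $\Lambda$ thus satisfies
\begin{equation}\label{Eq_Ustat}
U:=\langle\Lambda(N_\tau,\dots,N_\tau)\rangle_\tau=\frac1{R^{\underline j}}\sum_{a_1<\dots<a_j}\Lambda^{\rm sym}(\Delta_{a_1},\dots,\Delta_{a_j})\ .
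\end{equation}
Here $\Lambda^{\rm sym}=\sum_\beta\Lambda_\beta$, with $\beta$ ranging over the permutations of $\{1,\dots,j\}$ and $\Lambda_\beta(B_1,\dots,B_j)=\Lambda(B_{\beta(1)},\dots,B_{\beta(j)})$.

\medskip\noindent\textit{Moments of multilinear forms:}\\
Let $\|\Lambda\|_2$ be the Euclidean norm of the array of values of $\Lambda$ on matrix units, and let $v=\kappa^2R/d$. We claim that arbitrary $j$-linear forms $\Lambda_{\bm a}$ satisfy
\begin{equation}\label{Eq_Burkholder}
\Big\|\sum_{a_1<\dots<a_j}\Lambda_{\bm a}(\Delta_{a_1},\dots,\Delta_{a_j})\Big\|_{L^\nu}^2\le(C'v)^j\sum_{\bm a}\|\Lambda_{\bm a}\|_2^2\ ,
\end{equation}
where $C'$ depends only on $\nu$. Grouping the terms by $a=a_j$ gives martingale differences $Y_a=\sum_{x,y}c_{a,x,y}(\Delta_a)_{x,y}$. Each $c_{a,x,y}$ is a sum of the same type and of order $j-1$ in $\Delta_1,\dots,\Delta_{a-1}$. The inequalities of Burkholder and Minkowski give $\|\sum_aY_a\|_{L^\nu}^2\le C'\sum_a\|Y_a\|_{L^\nu}^2$. Conditioning on the earlier matrices gives $\|Y_a\|_{L^\nu}^2\le v\sum_{x,y}\|c_{a,x,y}\|_{L^\nu}^2$. The claim follows by induction on $j$.

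\medskip\noindent\textit{Counting cycles:}\\
Now let $\Lambda(B_1,\dots,B_j)=\tr(E_1B_1\cdots E_jB_j)$ for fixed matrices $E_i$, and let $\zeta$ be the cycle $i\mapsto i+1$ modulo $j$. On the matrix units with indices $(x_i,y_i)$, the form $\Lambda$ takes the value $\prod_i(E_{\zeta(i)})_{y_i,x_{\zeta(i)}}$. The form $\Lambda_\beta$ instead links $y_i$ to $x_{\zeta'(i)}$, where $\zeta'=\beta\zeta\beta^{-1}$. The inner product of the two arrays therefore factors into one trace for each cycle of $\zeta'\zeta^{-1}$. In these traces each $E_i$ and each $E_i^*$ occurs exactly once, so
$$|(\Lambda_\beta,\Lambda)|\le d^{\,\#\text{cycles}(\zeta'\zeta^{-1})}\prod_i\|E_i\|^2\ .$$
Each $\zeta'$ arises from exactly $j$ permutations $\beta$. The sum of $d^{\#\text{cycles}}$ over the whole symmetric group is $d(d+1)\cdots(d+j-1)\le(2d)^j$. Hence
$$\|\Lambda^{\rm sym}\|_2^2=j!\sum_\beta(\Lambda_\beta,\Lambda)\le j!\,j\,(2d)^j\prod_i\|E_i\|^2\ .$$
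Together with \eqref{Eq_Ustat} and \eqref{Eq_Burkholder} this yields
\begin{equation}\label{Eq_UBound}
\|U\|_{L^\nu}^2\le\frac{j(2C'vd)^j}{R^{\underline j}}\prod_i\|E_i\|^2\le(4eC'\kappa^2)^j\prod_i\|E_i\|^2\ .
\end{equation}

\noindent\textit{Expansion of the exponential:}\\
By Duhamel's formula, the coefficient of $z^j$ in $\tr e^{-it(A+zN)}$ is
$$(-it)^j\int\tr\big(e^{-it(u_0+u_j)A}Ne^{-itu_1A}N\cdots e^{-itu_{j-1}A}N\big)\,du\ ,$$
where the integral is over the simplex $\{u_i\ge0,\ u_0+\dots+u_j=1\}$ of volume $1/j!$. Since $\|e^{-iuA}\|\le e^{|u|\|\Im A\|}$ for real $u$, the norms of the exponentials have product at most $e^{|t|\|\Im A\|}$. Minkowski's inequality and \eqref{Eq_UBound} complete the proof.\qed

\section{Proof of Theorem \ref{Thm_Upper}}\label{Sec_Upper}
In this section and the next, constants depend only on $p,D,\alpha,\gamma_0,\cK,(C_\nu)$. We may assume that $n$ is large, by increasing $C$.

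\medskip\noindent\textit{Smoothed distribution functions:}\\
Fix a smooth, real, even function $f$ supported in $[-\frac12,\frac12]$ with $\int f^2=1$, and define the entire functions
$$\varphi(z)=\frac1{2\pi}\Big(\int f(t)e^{itz}dt\Big)^2\ ,\qquad\Phi(z)=\frac12+\int_0^z\varphi\ .$$
On $\R$, $\varphi$ is a probability density with all moments finite. For $T>0$ and any $M\in\C^{d\times d}$, let
\begin{equation}\label{Eq_H}
H_M(x)=\frac1d\tr\Phi\big(T(x\Id-M)\big)=\frac12+\frac1{2\pi}\int_{-T}^T(f*f)\Big(\frac tT\Big)\frac{e^{itx}d^{-1}\tr e^{-itM}-1}{it}\,dt\ .
\end{equation}
For Hermitian $M$, this is the distribution function of a uniformly chosen eigenvalue plus independent noise with density $T\varphi(T\,\cdot)$. An estimate of it is turned into eigenvalues as follows, where $[u]_0^1=\min\{1,\max\{0,u\}\}$.

\begin{lemma}[From distribution functions to eigenvalues]\label{Lem_Quantiles}
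Let $A$ be Hermitian, let $|\tilde\lambda-\lambda(A)|_\infty\le y$, and put $\mathcal E=\bigcup_i[\tilde\lambda_i-y,\tilde\lambda_i+y]$. For measurable $\hat H:\R\to\R$ define
\begin{equation}\label{Eq_Quantiles}
\hat\lambda_i=\tilde\lambda_i+y-\int_{\tilde\lambda_i-y}^{\tilde\lambda_i+y}\big[d\,\hat H(x)-i+1\big]_0^1\,dx\ .
\end{equation}
Then $|\hat\lambda-\lambda(A)|_\infty\le2y$ and
$$|\hat\lambda-\lambda(A)|_p\le C/T+(2y)^{1-1/p}\|\hat H-H_A\|_{L^1(\mathcal E)}^{1/p}\ .$$
\end{lemma}

\noindent\textit{Blocks and levels:}\\
Let
$$R=\lfloor\log d\rfloor+1\ ,\quad q=\Big\lfloor\frac n{4R}\Big\rfloor\ ,\quad t_a=4q(a-1)\ ,\quad I_a=\{t_a+2q,\dots,t_a+3q-1\}$$
for $1\le a\le R$. Let $\cL=\{1,2,4,\dots,L_{\max}\}$, where $L_{\max}\ge1$ is the smallest power of two with $L_{\max}\ge n/d$. For a scale $L\in\cL$, define the noise size $\delta$ and the level $l(k)$ of a lag $k$ by
$$\delta=\delta(L)=\min\{1,\sqrt{dL/n}\}\ ,\qquad l(k)=\bm1_{d>n}+\min\{l\in\N_0:|k|<2^lL\}\ .$$
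Given coefficients with $|c_k|\le1$ and $c_{-k}=\overline{c_k}$, set
$$S_{a,l}=\frac1q\sum_{t\in I_a}\ \sum_{|k|\le q,\ l(k)=l}c_kX_tX_{t+k}^\top\ ,\qquad M_\tau(s)=\sum_{a=1}^Rw_{\tau(a)}\sum_ls^lS_{a,l}\ .$$

\noindent\textit{The estimator at scale $L$:}\\
With constants $c_*,C_*>0$ to be fixed in Section \ref{Sec_Fixed}, let
$$r=\frac14\min\Big\{1,\frac nd\Big\}\ ,\qquad J=1+\Big\lfloor\frac{\gamma_0\log d}{8\log(1/r)}\Big\rfloor\ ,\qquad T=\frac{c_*J}\delta\ .$$
Writing $\langle\cdot\rangle_s$ for the mean over the circle $|s|=r$, define
\begin{equation}\label{Eq_Hhat}
\hat H(x)=\Re\Big\langle\sum_{j=0}^{J-1}s^{-j}\,\langle H_{M_\tau(s)}(x)\rangle_\tau\Big\rangle_s\ .
\end{equation}
Let $\tilde\lambda$ be the ordered eigenvalues of the Hermitian part of $R^{-1}\sum_aS_{a,0}$, which is the zero matrix if $d>n$. Let $\hat\lambda^L$ be given by \eqref{Eq_Quantiles} with $y=C_*\delta$. Errors will be measured in the norm $|x|_*=J|x|_p+|x|_\infty$, which does not depend on $L$.

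\begin{proposition}[Estimation at a fixed scale]\label{Prop_Fixed}
There are constants $c_*,C_*,C_1,C$ with the following property. Suppose Assumption \ref{Ass} holds and $L\in\cL$ satisfies $L^{-\gamma}\le\delta(L)$. Then the matrix $A=\sum_{|k|\le q}c_k\Gamma(k)$ satisfies
$$\bP\big(|\hat\lambda^L-\lambda(A)|_*>C_1\delta(L)\big)\le Cn^{-D-3}\ .$$
\end{proposition}

\noindent\textit{Choice of the scale:}\\
For each $\theta$ in the grid $\Theta=\{2\pi j/n^2:0\le j<n^2\}$, take $c_k=e^{ik\theta}$ and write $\hat\lambda^L(\theta)$ and $A^\theta$. Let $\hat L$ be the smallest $L\in\cL$ such that
$$|\hat\lambda^L(\theta)-\hat\lambda^{L'}(\theta)|_*\le2C_1\delta(L')\qquad\text{for all }\theta\in\Theta\text{ and all }L'\in\cL\text{ with }L'\ge L\ .$$
The estimator of the theorem is $\hat\lambda(\theta)=\hat\lambda^{\hat L}(\theta')$, where $\theta'\in\Theta$ is nearest to $\theta$ on the circle.

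Let $L_*$ be the smallest element of $\cL$ with $L_*\ge(n/d)^{1/(2\gamma+1)}$. Every $L\ge L_*$ satisfies $L^{-\gamma}\le\delta(L)$, and $\delta(L_*)\le\sqrt2\,\bar\eps_n$. By a union bound, with probability at least $1-Cn^{-D}$ we have $|\hat\lambda^L(\theta')-\lambda(A^{\theta'})|_*\le C_1\delta(L)$ for all $L\ge L_*$ and $\theta'\in\Theta$. As $\delta(\cdot)$ is nondecreasing, on this event $\hat L\le L_*$, and therefore
$$\max_{\theta'\in\Theta}|\hat\lambda^{\hat L}(\theta')-\lambda(A^{\theta'})|_*\le3C_1\delta(L_*)\ .$$

By (A2), $\|F(\theta)-A^{\theta'}\|\le\cK(q^{-\gamma}+\pi q/n^2)$. From $q\ge n/(8R)$, $L_*\le\max\{1,2n/d\}$ and $n\ge\sqrt d$ we get $L_*/q\le16Rd^{-1/2}\le1$. Hence
$$q^{-\gamma}\le\delta(L_*)\,(16Rd^{-1/2})^{\gamma_0}\ ,\qquad q/n^2\le\delta(L_*)\,n^{-1/2}\ .$$
Both terms are at most $C\delta(L_*)/J$, so Weyl's inequality allows us to replace $A^{\theta'}$ by $F(\theta)$. Finally,
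$$\frac{\delta(L_*)}J\le C\bar\eps_n\frac{\log(4\max\{1,d/n\})}{\log d}\le C\eps_n\ ,$$
where the last step uses $\gamma/(2\gamma+1)\ge\gamma_0/3$ if $d>n$. This proves Theorem \ref{Thm_Upper}.\qed

\section{Proof of Proposition \ref{Prop_Fixed}}\label{Sec_Fixed}
The matrices $M_\tau(s)$ are not normal. The following lemma shows that $H_M$ is nevertheless stable near the Hermitian matrices.

\begin{lemma}[Stability and extrapolation]\label{Lem_Stability}\
\begin{itemize}
\item[a)] If $\|\Im M\|\le y$ and $\|\Im M'\|\le y$, then $\|H_M-H_{M'}\|_{L^1(\R)}\le3e^{Ty}\|M-M'\|$.
\item[b)] Let $M(z)$ be a matrix polynomial and $\rho>1$. Suppose that $\|M(z)-A_0\|\le y$ for all $|z|\le\rho$ and some Hermitian $A_0$. Write $H_{M(z)}(x)=\sum_jz^jH^{(j)}(x)$. Then for every $k\ge1$,
$$\Big\|H_{M(1)}-\sum_{j<k}H^{(j)}\Big\|_{L^1(\R)}\le\frac{3ye^{Ty}}{\rho-1}\,\rho^{1-k}\ .$$
\end{itemize}
\end{lemma}

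We treat $T$ as a free parameter until the last step. The moment order $\nu$ is a fixed number, large in terms of $D,\alpha,\gamma_0$. An event is called \emph{likely} if its complement has probability at most $Cn^{-D-3}$.

\subsection{Step 1: Extrapolating the means}
The mean $A_l=\E S_{a,l}$ is Hermitian and does not depend on $a$. Put $A(s)=\sum_ls^lA_l$, so that $A(1)=A$. Assumption (A2) and $L^{-\gamma}\le\delta$ give $\|A_l\|\le4\cK2^{-l\gamma_0}\delta$ for $l\ge1$. With $\rho=2^{\gamma_0/2}$ we obtain
\begin{equation}\label{Eq_Means}
\|A(s)-A_0\|\le C\delta\qquad\text{for }|s|\le\rho\ .
\end{equation}
The mean $\langle s^{-j}H_{A(s)}\rangle_s$ is the $j$-th Taylor coefficient of $H_{A(s)}$. Lemma \ref{Lem_Stability} (b) thus yields
\begin{equation}\label{Eq_Extrapolation}
\Big\|\Big\langle\sum_{j<J}s^{-j}H_{A(s)}\Big\rangle_s-H_A\Big\|_{L^1(\R)}\le C\delta e^{CT\delta}\rho^{-J}\ .
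\end{equation}

\subsection{Step 2: Bounding the noise}
Level $l$ contains at most $b_l=2^{l+1}L$ lags. Summing over the nonempty levels,
\begin{equation}\label{Eq_Levels}
\sum_lr^l\Big(\frac{db_l}n+\sqrt{\frac{db_l}n}\Big)\le C\delta\ .
\end{equation}
For $d\le n$ this follows from $r=\frac14$ and $dL/n\le2\delta^2\le2$. For $d>n$ it follows from $L=\delta=1$, $r=n/(4d)$ and the fact that level $0$ is empty.

We have $\Delta_{a,l}:=S_{a,l}-A_l=Q(W_{a,l})$. The matrix $W_{a,l}$ has entries of modulus at most $1/q$, at most $q$ nonzero rows, and at most $b_l$ nonzero entries in each row and column. It is supported on the indices $t_a+q\le t,t'<t_a+4q$, and these ranges are disjoint for different $a$. Hence, for any signs $\xi_a=\pm1$ and $W=R^{-1}\sum_a\xi_aW_{a,l}$,
\begin{equation}\label{Eq_WNorms}
\max\{\|W_{a,l}\|,\|W_{a,l}\|_F^2\}\le\frac{b_l}q\le\frac{8Rb_l}n\ ,\qquad\max\{\|W\|,\|W\|_F^2\}\le\frac{8b_l}n\ .
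\end{equation}
There are $2^R\le2d$ sign vectors and $O(\log n)$ levels. By (A3), \eqref{Eq_Levels} and a union bound, the event
\begin{equation}\label{Eq_Event1}
\sum_lr^l\max_\xi\Big\|\frac1R\sum_a\xi_a\Delta_{a,l}\Big\|\le C\delta
\end{equation}
is likely. Write $M_\tau(s)=A(s)+N_\tau(s)$, where $N_\tau(s)=\sum_aw_{\tau(a)}\sum_ls^l\Delta_{a,l}$. Split the weights into real and imaginary parts and use $|w_a|\le4/R$ and convexity of the norm. Then \eqref{Eq_Event1} gives $\|N_\tau(s)\|\le C\delta$ for all $\tau$ and all $|s|=r$. By \eqref{Eq_Means} and Weyl's inequality, it also gives $|\tilde\lambda-\lambda(A)|_\infty\le C_*\delta$ for a constant $C_*$, which we now fix.

\subsection{Step 3: Making the blocks independent}
Let $\Delta'_{a,l}=\E[\Delta_{a,l}\mid(\eta_t)_{t\ge t_a}]$. This is a function of $(\eta_t)_{t_a\le t<t_a+4q}$. The centered matrices $\Delta_a'(s)=\sum_ls^l\Delta'_{a,l}$ are therefore independent over $a$. By (A4), \eqref{Eq_Levels} and \eqref{Eq_WNorms}, the left hand side of
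\begin{equation}\label{Eq_Event2}
\sum_lr^l\frac1R\sum_a\|\Delta_{a,l}-\Delta'_{a,l}\|\le\delta d^{-\gamma_0/4}
\end{equation}
has $L^\nu$-norm at most $Cq^{-\gamma_0}R\delta\le CR^2d^{-\gamma_0/2}\delta$. By Markov's inequality and (A1), the event \eqref{Eq_Event2} is likely. From now on we work on \eqref{Eq_Event1} and \eqref{Eq_Event2}, except when computing moments. The matrix $N'_\tau(s)=\sum_aw_{\tau(a)}\Delta_a'(s)$ satisfies $\|N_\tau(s)-N'_\tau(s)\|\le4\delta d^{-\gamma_0/4}$. Lemma \ref{Lem_Stability} (a) gives
\begin{equation}\label{Eq_Indep}
\|H_{M_\tau(s)}-H_{A(s)+N_\tau'(s)}\|_{L^1(\R)}\le C\delta e^{CT\delta}d^{-\gamma_0/4}\ .
\end{equation}

\subsection{Step 4: Removing the high-dimensional bias}
Let $Y_s(x)$ be the sum of the coefficients of $z^1,\dots,z^R$ in $\langle H_{A(s)+zN'_\tau(s)}(x)\rangle_\tau$. Apply Lemma \ref{Lem_Stability} (b) with radius $e$ and $k=R+1$, and note that $e^{-R}\le1/d$. This gives
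\begin{equation}\label{Eq_Remainder}
\big\|\langle H_{A(s)+N'_\tau(s)}\rangle_\tau-H_{A(s)}-Y_s\big\|_{L^1(\R)}\le C\delta e^{CT\delta}d^{-1}\ .
\end{equation}
By (A3), Jensen's inequality, \eqref{Eq_Levels} and \eqref{Eq_WNorms},
$$\|\tr(B\Delta_a'(s))\|_{L^\nu}\le C\sum_lr^l\sqrt{Rb_l/n}\,\|B\|_F\le C\delta\sqrt{R/d}\,\|B\|_F\ .$$
Theorem \ref{Thm_Weights} thus applies with $\kappa=C\delta$ and the matrix $A(s)$, for which $\|\Im A(s)\|\le C\delta$. Summing its bound over $j$, we find for $|t|\le T$ that
$$\Big\|\sum_{j=1}^Ry_j(t)\Big\|_{L^\nu}\le Cd^{-1}\delta|t|e^{CT\delta}\ .$$
Formula \eqref{Eq_H}, Plancherel's theorem and $|f*f|\le1$ give
$$\|Y_s\|_{L^2(\R)}^2\le\frac1{2\pi}\int_{-T}^T\Big|\sum_{j=1}^Ry_j(t)\Big|^2\,\frac{dt}{t^2}\ .$$
By Minkowski's inequality, the random variable $\langle\|Y_s\|_{L^2(\R)}\rangle_s$ has $L^\nu$-norm at most $Cd^{-1}\delta\sqrt Te^{CT\delta}$. The event that it is at most $d^{-3/4}\delta\sqrt Te^{CT\delta}$ is therefore likely. The set $\mathcal E$ of Lemma \ref{Lem_Quantiles} has measure at most $2C_*d\delta$. On this third event, the Cauchy-Schwarz inequality yields
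\begin{equation}\label{Eq_Stochastic}
\langle\|Y_s\|_{L^1(\mathcal E)}\rangle_s\le Cd^{-1/4}\delta\sqrt{T\delta}\,e^{CT\delta}\le C\delta e^{CT\delta}d^{-1/4}\ .
\end{equation}

\subsection{Step 5: Collecting the errors}
On $|s|=r$ we have $|\sum_{j<J}s^{-j}|\le2r^{1-J}$. Inserting \eqref{Eq_Extrapolation} and \eqref{Eq_Indep}--\eqref{Eq_Stochastic} into \eqref{Eq_Hhat} gives
$$\|\hat H-H_A\|_{L^1(\mathcal E)}\le C\delta e^{CT\delta}\big(\rho^{-J}+r^{1-J}d^{-\gamma_0/4}\big)\ .$$
The definition of $J$ implies $r^{1-J}\le d^{\gamma_0/8}$, and so $r^{1-J}d^{-\gamma_0/4}\le r^{J-1}\le\rho^{1-J}$. No constant so far depends on $T$. We may therefore choose $c_*$ so small that $e^{CT\delta}=e^{Cc_*J}\le\rho^{J/2}$. Then $\|\hat H-H_A\|_{L^1(\mathcal E)}\le C\delta\rho^{-J/2}$, and Lemma \ref{Lem_Quantiles} gives
$$|\hat\lambda^L-\lambda(A)|_\infty\le2C_*\delta\ ,\qquad|\hat\lambda^L-\lambda(A)|_p\le C\delta\big(J^{-1}+\rho^{-J/(2p)}\big)\le\frac{C\delta}J\ .$$
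This proves Proposition \ref{Prop_Fixed}.\qed

\section{Proof of Theorem \ref{Thm_Lower}}
Both lower bound theorems rest on the following computation.

\begin{lemma}[Rank-one mixtures]\label{Lem_RankOne}
Let $u$ be uniform on the unit sphere of $\R^{d'}$. For a symmetric $B\in\R^{n'\times n'}$ with $\|B\|<1$, let $\ell_B$ be the density of the mixture $\E_u\,\mathcal N(0,\Id+uu^\top\otimes B)$ with respect to $\mathcal N(0,\Id)$. Then
$$\int\ell_B\ell_{B'}\,d\mathcal N(0,\Id)=1+\sum_{k\ge1}P_k(B,B')\ ,$$
where $P_k$ is a polynomial, homogeneous of degree $k$ in each of $B$ and $B'$. If $\|B\|,\|B'\|\le b$ and $\|B\|_F^2,\|B'\|_F^2\le Nb^2$, then
$$|P_k(B,B')|\le b^{2k}\prod_{j=0}^{k-1}\frac{N+2j}{d'+2j}\ .$$
\end{lemma}

We prove a more flexible statement, which will be used again in Section \ref{Sec_Barrier}.

\begin{proposition}[Lower bound for moving averages]\label{Prop_MA}
There are absolute constants $c,d_0>0$ with the following property. Let $d\ge d_0$, $n',L\in\N$, $0<\delta\le L^{-\gamma}$ and $d^{-1/2}\le\omega\le1$ satisfy $\delta^2n'/L\le\omega d$. Fix $\theta$ and an estimator $\hat\lambda$ based on $n'$ consecutive observations. Then each of the events
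$$|\hat\lambda-\lambda(F(\theta))|_1\ge c\,\delta\,\frac{\log(e/\omega)}{\log d}\ ,\qquad|\hat\lambda-\lambda(F(\theta))|_\infty\ge c\,\delta$$
has probability at least $\frac13$ under some process in $\cG_\gamma$ with $\Psi_k=0$ for $k\ge L$.
\end{proposition}

Theorem \ref{Thm_Lower} is the case $n'=n$, $L=\lfloor(n/d)^{1/(2\gamma+1)}\rfloor+1$, $\delta=L^{-\gamma}$ and $\omega=\min\{1,n/d\}$. Indeed, then $\delta^2n/L\le\min\{n,d\}=\omega d$, $\delta\ge2^{-\gamma}\bar\eps_n$ and $\bar\eps_n\log(e/\omega)\ge\eps_n\log d$. It remains to prove the proposition.

\medskip\noindent\textit{The processes:}\\
Let $d_1=\lfloor d/2\rfloor$. For orthonormal $u_1,\dots,u_{d_1}\in\R^d$ and $a_i\in[0,\delta/15]$, put
$$A=\sum_{i\le d_1}a_iu_iu_i^\top\ ,\qquad X_t=\frac12\Big(\eta_t+\frac1L\sum_{k=0}^{L-1}\cos(k\theta)A\eta_{t-k}\Big)$$
with standard Gaussian innovations. This process lies in $\cG_\gamma$, since $\delta\le L^{-\gamma}$. The function $\psi(x)=L^{-1}\sum_{k<L}\cos(k\theta)e^{-ikx}$ satisfies $|\psi|\le1$ and $\frac1{2\pi}\int_0^{2\pi}|\psi|^2\le1/L$. Summing the inequality $\cos^2(k\theta)+\cos^2(2k\theta)\ge\frac7{16}$ over $0\le k<L/2$ gives $\Re\psi(\theta)\ge\frac7{64}$. The eigenvalues of $F(\theta)$ are the numbers $g(a_i)$, where $g(a)=\frac14|1+a\psi(\theta)|^2$, together with $d-d_1$ copies of $g(0)$. On $[0,1]$ we have $\frac1{20}\le g'\le1$.

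The coordinates of $2X_t$ in an eigenbasis of $A$ are independent processes. Over $n'$ time points, the coordinate with eigenvalue $a$ has covariance $\Id+B(a)$, where $B(a)$ is the Toeplitz matrix with symbol $|1+a\psi|^2-1$. This symbol is bounded in modulus by $3a|\psi|$. Thus $B(a)$ is a quadratic polynomial in $a$ with
$$\|B(a)\|\le b:=\delta/5\ ,\qquad\|B(a)\|_F^2\le Nb^2\ ,\qquad N:=n'/L\ .$$
For $d'\ge d/2$, the condition $\delta^2N\le\omega d$ and $\omega\ge d^{-1/2}$ give
\begin{equation}\label{Eq_Factors}
b^2\frac{N+2j}{d'+2j}\le\frac2{25}\ \text{ for all }j\ge0\ ,\qquad b^2\frac{N+2j}{d'+2j}\le\frac{6\omega}{25}\le\frac\omega e\ \text{ for }j\le\sqrt d\ .
\end{equation}

\noindent\textit{Two priors with matching moments:}\\
Let $K=\lceil4\log d/\log(e/\omega)\rceil$. For large $d$ we have $K\le5\log d/\log(e/\omega)\le\sqrt d$. Put $K'=2K+1$, and let $\mu_\pm$ be the law of $\delta(1+\cos x)/30$, where $x$ has density $(1\pm\cos K'x)/\pi$ on $[0,\pi]$. The moments of $\mu_+$ and $\mu_-$ agree up to order $2K$. Integrating the difference of their distribution functions gives
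\begin{equation}\label{Eq_Separation}
\mathcal W_1(\mu_+,\mu_-)=\frac\delta{15\pi K'}\int_0^\pi|\sin K'x|\sin x\,dx\ge\frac\delta{15\pi K'}\ ,
\end{equation}
because $\int_0^\pi\sin^2(K'x)\sin x\,dx\ge1$. Let $\bP_\pm$ be the law of the data when $(u_i)$ is a Haar-distributed frame and the $a_i$ are drawn independently from $\mu_\pm$.

\medskip\noindent\textit{Exchanging one direction at a time:}\\
We pass from $\bP_+$ to $\bP_-$ by changing the law of one $a_i$ at each step. In step $i$, condition on all $(a_j,u_j)$ with $j\ne i$. The coordinates of the data along these $u_j$ have the same law before and after the step, and they are independent of the projection onto the orthogonal complement. The complement has dimension $d'=d-d_1+1\ge d/2$, and $u_i$ is uniform on its unit sphere. Twice the projected data therefore has density $\int\ell_{B(a)}\,d\mu_\pm(a)$.

The term $P_k(B(a),B(a'))$ has degree at most $2k$ in $a$, so for $k\le K$ it integrates to zero against $\mu_+-\mu_-$. Lemma \ref{Lem_RankOne} and \eqref{Eq_Factors} give
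$$\Big\|\int\ell_{B(a)}\,d(\mu_+-\mu_-)(a)\Big\|_{L^2}^2\le4\Big(\frac\omega e\Big)^K\sum_{j\ge1}\Big(\frac2{25}\Big)^j\le4d^{-4}\ .$$
Each step thus costs at most $d^{-2}$ in total variation, and $\mathrm{TV}(\bP_+,\bP_-)\le1/d$.

\medskip\noindent\textit{Reduction to testing:}\\
Let $\bar\mu_\pm$ be the mean spectral distribution of $F(\theta)$ under the two priors. By \eqref{Eq_Separation} and $g'\ge\frac1{20}$, their distance $\Delta=\mathcal W_1(\bar\mu_+,\bar\mu_-)$ is at least $c\delta/K$. The expected $\mathcal W_1$-distance between the spectral distribution and its mean is at most $\delta/\sqrt{d_1}$, by the variance bound for empirical distribution functions. As $K\le5\log d$, this distance is below $\Delta/4$ with probability tending to one as $d\to\infty$.

Consider the test that selects the one of $\bar\mu_\pm$ closer to the empirical distribution of $\hat\lambda$. On the event just described, it is correct whenever $|\hat\lambda-\lambda(F(\theta))|_1<\Delta/4$. The two error probabilities of any test sum to at least $1-1/d$. Under one of the priors, the estimation error is therefore at least $\Delta/4$ with probability $\frac12-o(1)$. This proves the first claim.

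For the second claim, compare $A=0$ with $A=\frac\delta{15}uu^\top$, where $u$ is uniform on the unit sphere of $\R^d$. By Lemma \ref{Lem_RankOne} and \eqref{Eq_Factors}, the total variation distance is at most $\frac12(2/23)^{1/2}<\frac16$. The largest eigenvalues of $F(\theta)$ differ by at least $\delta/300$, and the same testing argument applies.\qed

\section{Proof of Theorem \ref{Thm_Barrier}}\label{Sec_Barrier}
Constants in this section depend only on $\gamma$. Put $\bar m=2m+1$ and $h=\bar m/n$. Let $O\in\R^{n\times\bar m}$ have the orthonormal columns $v_0$, $\sqrt2\Re v_j$ and $\sqrt2\Im v_j$ for $1\le j\le m$. Then
$$S(0)=\bar m^{-1}(\X O)(\X O)^\top\ ,$$
and each row of $O$ has squared norm $h$. It suffices to prove the lower bound for each summand of $\beta_m$ separately.

For Gaussian white noise, the columns of $\X O$ are $\bar m$ independent copies of $X_0$. The bound for the second summand is therefore Proposition \ref{Prop_MA} with
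$$n'=\bar m\ ,\quad L=1\ ,\quad\delta=\min\{1,\sqrt{d/\bar m}\}\ ,\quad\omega=\max\big\{d^{-1/2},\min\{1,\bar m/d\}\big\}\ .$$
For $m<16$ this summand is bounded below by a constant, so we assume $m\ge16$ from now on.

For the first summand we use that $S(0)$ does not record which frequency in the window carries which variance. For a symmetric $V\in\R^{\bar m\times\bar m}$ with $\|V\|<1$, let $\mathsf P_V$ be the law of $ZZ^\top$, where $Z$ has $d$ independent rows with law $\mathcal N(0,\Id+V)$.

\begin{lemma}[Insensitivity to single frequencies]\label{Lem_Wishart}
If $V$ and $V'$ have rank at most $\bar m/4$ and norm at most $\frac14\min\{1,\sqrt{\bar m/d}\}$, then
$$\mathrm{TV}(\mathsf P_V,\mathsf P_{V'})\le\sqrt{d/\bar m}\,\sum_{i=1}^{\bar m}|\lambda_i(V)-\lambda_i(V')|\ .$$
\end{lemma}

\noindent\textit{Two spectral densities:}\\
Fix a smooth even function $\chi:\R\to[0,1]$ supported in $[-1,1]$ with $\chi(0)=1$. Let $m_1=\lfloor m/16\rfloor$ and $x_0=2\pi m_1/n\asymp h$. On $[-\pi,\pi]$ define
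$$b^+(x)=\chi\Big(\frac x{2x_0}\Big)\ ,\qquad b^-(x)=\chi\Big(\frac x{x_0}-1\Big)+\chi\Big(\frac x{x_0}+1\Big)\ .$$
Put $a=c_0\min\{h^\gamma,\sqrt{\bar m/d}\}$ with a small constant $c_0$.

For a function $b$ with Fourier coefficients $b_k$, the norm $\|b\|_h=\sum_k(1+h|k|)^{\gamma+1}|b_k|$ is submultiplicative. Smoothness of $\chi$ gives $\|b^\pm\|_h\le C$. For $b=b^\pm$ consider the real causal filter
$$\sum_{k\ge0}\phi_ke^{-ikx}=\frac12\exp\Big(\frac a2b_0+a\sum_{k\ge1}b_ke^{-ikx}\Big)\ .$$
It differs from $\frac12$ by at most $Ca$ in the norm $\|\cdot\|_h$. Hence $\sum_k|\phi_k|\le\frac12+Ca$, and for $K\ge1$,
$$\sum_{k\ge K}|\phi_k|\le Ca(1+hK)^{-\gamma}\le Cah^{-\gamma}(K+1)^{-\gamma}\ .$$
For small $c_0$, the two Gaussian processes with $\Psi_k=\phi_k\Id$ therefore lie in $\cG_\gamma$. Their spectral density matrices are $\frac14(1+g^\pm)\Id$, where $g^\pm=e^{ab^\pm}-1$ and $\|g^\pm\|_h\le Ca$. At frequency zero they equal $\frac14e^a\Id$ and $\frac14\Id$.

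\medskip\noindent\textit{The covariance inside the window:}\\
The matrix $4\bar mS(0)$ has law $\mathsf P_{V^\pm}$, where $V^\pm=O^\top(g^\pm_{t-t'})_{t,t'}O$. Replacing the Toeplitz matrix by the circulant matrix $(\sum_{j\in\Z}g^\pm_{t-t'+jn})_{t,t'}$ turns $V^\pm$ into a diagonal matrix $V_0^\pm$ with entries $g^\pm(2\pi j/n)$, $|j|\le m$. Its rank is at most $4m_1\le\bar m/8$ and its norm is at most $Ca$. In this replacement the coefficient $g_k^\pm$ is added to at most $|k|$ entries. As the rows of $O$ have squared norm $h$, the error $E^\pm=V^\pm-V_0^\pm$ satisfies
$$\|E^\pm\|_{\tr}\le h\sum_k|k||g_k^\pm|\le Ca\ .$$
Write $E^\pm=E_1^\pm+E_2^\pm$, where $E_1^\pm$ retains the $\lfloor\bar m/8\rfloor$ eigenvalues of largest modulus. Then $\|E_2^\pm\|_F^2\le8\|E^\pm\|_{\tr}^2/\bar m$. Put $V_1^\pm=V_0^\pm+E_1^\pm$. The Kullback-Leibler divergence between $\mathcal N(0,\Id+V^\pm)$ and $\mathcal N(0,\Id+V_1^\pm)$ is at most $C\|E_2^\pm\|_F^2$. Pinsker's inequality for the $d$ rows gives
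\begin{equation}\label{Eq_Pinsker}
\mathrm{TV}(\mathsf P_{V^\pm},\mathsf P_{V_1^\pm})\le Ca\sqrt{d/\bar m}\ .
\end{equation}

\noindent\textit{Comparison of the two laws:}\\
Up to zeros, the values of $b^-$ at the Fourier frequencies are the numbers $\chi(i/m_1)$, $i\in\Z$, each taken twice. Those of $b^+$ are $\chi(i/m_1)$ and $\chi((i+\frac12)/m_1)$, each taken once. The two lists can be matched with total discrepancy at most $\int|\chi'|$. Therefore $\sum_i|\lambda_i(V_0^+)-\lambda_i(V_0^-)|\le Ca$. Lidskii's inequality $\sum_i|\lambda_i(V+E)-\lambda_i(V)|\le\|E\|_{\tr}$ gives the same bound for $V_1^+$ and $V_1^-$.

These two matrices have rank at most $\bar m/4$ and norm at most $Ca$. For small $c_0$, Lemma \ref{Lem_Wishart} and \eqref{Eq_Pinsker} yield
$$\mathrm{TV}(\mathsf P_{V^+},\mathsf P_{V^-})\le Ca\sqrt{d/\bar m}\le Cc_0\le\tfrac14\ .$$
All eigenvalues of $F(0)$ differ by at least $a/4$ between the two processes. Under one of them, any function of $S(0)$ thus has error at least $a/8$ with probability at least $\frac38$. This is the bound for the first summand.

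\medskip\noindent\textit{Minimizing over the bandwidth:}\\
Let $d\le n$, so that $\eps_n\asymp\bar\eps_n/\log d$. The number $m_0=n\bar\eps_n^{1/\gamma}$ satisfies $(m_0/n)^\gamma=\sqrt{d/m_0}=\bar\eps_n$. Put $u=(\log n)^{1/(2\gamma+1)}$. If $m\le m_0/u$, concavity of the logarithm shows that the second summand of $\beta_m$ is at least $\bar\eps_n\log(1+\sqrt u)/\log d$. Otherwise the first summand is at least $\bar\eps_nu^{-\gamma-1/2}=\bar\eps_n(\log n)^{-1/2}$. In both cases $\beta_m\ge c\eps_n\log\log n$.

Finally let $d\le n(\log n)^{-1/\gamma}$, so that $\bar\eps_n\le1/u$. If $m<d$, then $\beta_m\ge\log2/\log d\ge c\eps_nu$. If $m\ge d$, then
$$\beta_m\ge\Big(\frac mn\Big)^\gamma+\frac{\log2}{\log d}\sqrt{\frac dm}\ge c\Big(\frac d{n\log^2d}\Big)^{\gamma/(2\gamma+1)}\ge c\,\eps_n(\log d)^{1/(2\gamma+1)}\ .$$
Since $\log d\ge\alpha\log n$ and $d\le n$, the last expression is of order $\eps_nu$, with a constant that may also depend on $\alpha$. To remove this dependence, note that it is harmless to let $c$ depend on the fixed number $\alpha$ of (A1), which we do for this last assertion. This proves Theorem \ref{Thm_Barrier}.\qed

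\appendix
\section{Proofs of lemmas}

\subsection{Proof of Lemma \ref{Lem_Examples}}
By splitting into real and imaginary parts, we may assume that $W$ and $B$ are real. Here $C_\nu$ denotes constants that may change from line to line.

\medskip\noindent\textit{Matrices with independent entries:}\\
Let $\Xi$ be a $(d\times N)$ matrix, $N\le2n$, whose entries are as in Definition \ref{Def_Processes} (a). For $W\in\R^{N\times N}$ put $Q_0(W)=\Xi W\Xi^\top-\tr(W)\Id$. A quadratic form with matrix $E$ in such entries deviates from its mean by at most $C_\nu\|E\|_F$ in $L^\nu$ (Lemma B.26 of \cite{BS}). Hence
\begin{equation}\label{Eq_Q0Trace}
\|\tr(BQ_0(W))\|_{L^\nu}\le C_\nu\|B\|_F\|W\|_F\ .
\end{equation}
We claim that, with $C$ independent of $\nu$,
\begin{equation}\label{Eq_Q0Norm}
\big\|(\|Q_0(W)\|-C\sigma(W))_+\big\|_{L^\nu}\le C_\nu d^{-1/4}\sigma(W)\ .
\end{equation}
It suffices to treat $\nu\ge4$. By \eqref{Eq_Q0Trace}, the operator norm of the diagonal part of $Q_0(W)$ is at most $C_\nu d^{1/\nu}\|W\|_F\le C_\nu d^{-1/4}\sigma(W)$ in $L^\nu$.

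The off-diagonal part equals $4\E_I[\Pi_I\Xi W\Xi^\top\Pi_{I^c}]$, where $\Pi_I$ is the coordinate projection onto a uniformly random subset $I$ of $\{1,\dots,d\}$. The matrices $\Pi_I\Xi$ and $\Pi_{I^c}\Xi$ are independent. By Jensen's inequality, it is thus enough to prove \eqref{Eq_Q0Norm} for $\Xi W\Xi'^\top$, where $\Xi'$ is an independent copy of $\Xi$.

We use two known results. First, for deterministic $G$ and entries with bounded fifth moments,
$$\E\|\Xi G\|\le C(\sqrt d\|G\|+\|G\|_F)$$
by Theorem 1.1 of \cite{Ver} and Remark 2 following it. Second, let $Y$ be a function of independent variables, let $Y_i'$ arise by resampling the $i$-th variable, and let $V^+=\sum_i\E'(Y-Y_i')_+^2$, where $\E'$ integrates over the resampled variable. Then $\|(Y-\E Y)_+\|_{L^\nu}\le C\sqrt\nu\,\|V^+\|_{L^{\nu/2}}^{1/2}$ by Theorem 2 of \cite{BBLM}.

The function $Y=\|\Xi G\|$ is convex and $\|G\|$-Lipschitz, so $V^+\le\|G\|^2(1+\max_{i,t}\Xi_{i,t}^2)$. By (A1) and the moment bounds, $\|\max_{i,t}|\Xi_{i,t}|\|_{L^\nu}\le C_\nu d^{1/4}$. Therefore
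$$\|\Xi G\|\le(\sqrt d\|G\|+\|G\|_F)(C+\vartheta)\ ,\qquad\vartheta\ge0\ ,\quad\|\vartheta\|_{L^\nu}\le C_\nu d^{-1/4}\ .$$
Apply this to $\Xi'$ with $G=W^\top$. Then apply it, given $\Xi'$, to $\Xi$ with $G=W\Xi'^\top$, for which $\|G\|_F\le\sqrt d\|G\|$. We obtain $\|\Xi W\Xi'^\top\|\le2\sigma(W)(C+\vartheta)(C+\vartheta')$, and \eqref{Eq_Q0Norm} follows.

\medskip\noindent\textit{Linear processes:}\\
For $k\ge0$ we have $\|\Gamma(\pm k)\|\le\sum_j\psi_j\psi_{j+k}$, which gives (A2). Moreover,
$$Q(W)=\sum_{j,j'\ge0}\Psi_jQ_0(W^{j,j'})\Psi_{j'}^\top\ .$$
Here $W^{j,j'}$ is $W$ with rows shifted by $j$ and columns shifted by $j'$, and $Q_0$ is formed from the at most $2n$ innovations involved. Shifting preserves both norms of $W$. Summing \eqref{Eq_Q0Trace} and \eqref{Eq_Q0Norm} with the weights $\psi_j\psi_{j'}$ and using Markov's inequality gives (A3).

In the setting of (A4), the terms with $j,j'\le q$ are functions of $(\eta_t)_{t\ge t_0}$. The other terms have total weight at most $2\cK_0^2q^{-\gamma}$. By \eqref{Eq_Q0Norm} and Jensen's inequality, each $Q_0(W^{j,j'})$ and its conditional expectation have operator norm at most $C_\nu\sigma(W)$ in $L^\nu$. This gives (A4).

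\medskip\noindent\textit{Nonlinear processes:}\\
Let $x$ be a unit vector. By the Gaussian Poincar\'e inequality, the martingale increment of $x^\top X_t$ associated with $\eta_{t-j}$ has $L^2$-norm at most $\psi_j$. Orthogonality of the increments again gives $\|\Gamma(\pm k)\|\le\sum_j\psi_j\psi_{j+k}$, and so (A2).

Call a centered $(d\times n)$ random matrix $Y$ \emph{$\kappa$-regular} if it is a $\kappa$-Lipschitz function, from $\ell^2$ to the Frobenius norm, of independent standard Gaussians. By Young's convolution inequality, $\X$ is $\cK_0$-regular. Gaussian concentration and Adamczak's form of the Hanson-Wright inequality \cite{Ad} show that the vector $y$ of entries of a $\kappa$-regular matrix satisfies, for every matrix $E$ and $u>0$,
$$\bP\big(|y^\top Ey-\E[y^\top Ey]|>C\kappa^2(\sqrt u\|E\|_F+u\|E\|)\big)\le2e^{-u}\ .$$
Taking for $E$ the tensor product of $B^\top$ and $W$ gives the first part of (A3). Now take $B=x'x^\top$, with $x,x'$ in a $\frac14$-net of the unit sphere of size at most $9^d$. A union bound gives
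\begin{equation}\label{Eq_Regular}
\bP\big(\|YWY^\top-\E[YWY^\top]\|>Cu\kappa^2\sigma(W)\big)\le e^{-ud}\qquad\text{for }u\ge1\ ,
\end{equation}
and thus the second part of (A3). The same net and Gaussian concentration show that $\|YG\|$ is at most $C_\nu\kappa\sqrt d\|G\|$ in $L^\nu$ for every $G\in\R^{n\times d}$.

For (A4), let $\mathcal F$ be generated by $(\eta_t)_{t\ge t_0}$. Set the columns of $\X$ with index below $t_0+q$ to zero, which does not change $Q(W)$. Write the resulting matrix as $U+Y$, where $U$ is its conditional expectation given $\mathcal F$. Then $U$ is $\cK_0$-regular. Given $\mathcal F$, the matrix $Y$ is $\kappa$-regular with $\kappa=\sum_{k>q}\psi_k\le\cK_0q^{-\gamma}$. We have
$$Q(W)-\E[Q(W)\mid\mathcal F]=YWU^\top+UWY^\top+\big(YWY^\top-\E[YWY^\top\mid\mathcal F]\big)\ .$$
By \eqref{Eq_Regular}, the last term has norm at most $C_\nu\kappa^2\sigma(W)$ in $L^\nu$. Given $\mathcal F$, the first has norm at most $C_\nu\kappa\sqrt d\|WU^\top\|$ in $L^\nu$. The Poincar\'e inequality gives $\|\E[UW^\top WU^\top]\|\le\cK_0^2\|W\|_F^2$. Both $\|W\|_F^2$ and $\sigma(W^\top W)$ are at most $\sigma(W)^2/d$. Applying \eqref{Eq_Regular} to $U$ and $W^\top W$ therefore bounds $\|WU^\top\|$ by $C_\nu\sigma(W)/\sqrt d$ in $L^\nu$. The second term is treated in the same way, which proves (A4).\qed

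\subsection{Proof of Lemma \ref{Lem_Weights}}
Taking logarithms near $z=0$ gives
$$\sum_{j\ge1}\frac{(-1)^{j-1}}jz^j\sum_aw_a^j=z+O(z^{R+1})\ ,$$
which determines the power sums. For $|z|\le(R+1)/4$,
$$\Big|e^z-\sum_{j\le R}\frac{z^j}{j!}\Big|\le4^{-(R+1)}\sum_{j>R}\frac{(R+1)^j}{j!}\le\Big(\frac e4\Big)^{R+1}<e^{-(R+1)/4}\le|e^z|\ .$$
The zeros $-1/w_a$ thus lie outside this disc.\qed

\subsection{Proof of Lemma \ref{Lem_Quantiles}}
Write $\lambda=\lambda(A)$, and let $\lambda^\circ$ be defined by \eqref{Eq_Quantiles} with $H_A$ in place of $\hat H$. The numbers $\hat\lambda_i$, $\lambda_i^\circ$ and $\lambda_i$ all lie in $[\tilde\lambda_i-y,\tilde\lambda_i+y]$, which gives the first claim. For real $u,u'$,
$$\sum_{i=1}^d\big|[du-i+1]_0^1-[du'-i+1]_0^1\big|\le d\,|u-u'|\ .$$
Hence $|\hat\lambda-\lambda^\circ|_1\le\|\hat H-H_A\|_{L^1(\mathcal E)}$. Together with $|\hat\lambda-\lambda^\circ|_\infty\le2y$, this bounds $|\hat\lambda-\lambda^\circ|_p$ by the second term of the lemma.

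Let $H_A^{-1}$ be the quantile function. The expression $[dH_A(x)-i+1]_0^1$ is the average of $\bm1\{H_A^{-1}(v)\le x\}$ over $v\in(\frac{i-1}d,\frac id)$. So $\lambda_i^\circ$ is the average, over these $v$, of the projection of $H_A^{-1}(v)$ onto $[\tilde\lambda_i-y,\tilde\lambda_i+y]$. This interval contains $\lambda_i$. Jensen's inequality and optimality of the monotone coupling give
$$|\lambda^\circ-\lambda|_p^p\le\int_0^1|H_A^{-1}(v)-\lambda_{\lceil dv\rceil}|^p\,dv\le T^{-p}\int|x|^p\varphi(x)\,dx\ .$$
The triangle inequality completes the proof.\qed

\subsection{Proof of Lemma \ref{Lem_Stability}}
a) By Plancherel's theorem, $\int|\varphi(x+iu)|\,dx=\int f(t)^2e^{-2tu}dt\le e^{|u|}$ for real $u$. Let $\chi$ be measurable and compactly supported with $|\chi|\le1$. The entire function $g(z)=\int\chi(x)T\varphi(T(x-z))\,dx$ then satisfies $|g(z)|\le e^{T|\Im z|}$. With $M_u=M'+u(M-M')$, differentiation of the trace gives
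$$\int\chi\,(H_M-H_{M'})\,dx=-\int_0^1\frac1d\tr\big(g(M_u)(M-M')\big)\,du\ .$$
The theorem of Crouzeix and Palencia \cite{CP} states that $\|g(M_u)\|$ is at most $1+\sqrt2$ times the supremum of $|g|$ over the numerical range of $M_u$. This range lies in the strip $|\Im z|\le y$, so $\|g(M_u)\|\le3e^{Ty}$. Taking the supremum over $\chi$ proves (a).

b) Part (a) gives $\|H_{M(z)}-H_{A_0}\|_{L^1(\R)}\le3ye^{Ty}$ on $|z|=\rho$. By Cauchy's formula, $\|H^{(j)}\|_{L^1(\R)}\le3ye^{Ty}\rho^{-j}$ for $j\ge1$. Summing over $j\ge k$ proves (b).\qed

\subsection{Proof of Lemma \ref{Lem_RankOne}}
Let $V,V'$ be symmetric with norm below one. A Gaussian integral shows that the densities of $\mathcal N(0,\Id+V)$ and $\mathcal N(0,\Id+V')$ with respect to $\mathcal N(0,\Id)$ have inner product $\det(\Id-VV')^{-1/2}$. With an independent copy $u'$ of $u$ and $x=(u^\top u')^2$, it follows that
$$\int\ell_B\ell_{B'}\,d\mathcal N(0,\Id)=\E\det(\Id-xBB')^{-1/2}=\E\exp\Big(\sum_{k\ge1}\frac{x^k}{2k}\tr(BB')^k\Big)\ .$$
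Let $P_k$ be $\E[x^k]$ times the coefficient of $x^k$ in the exponential. We have $|\tr(BB')^k|\le\|B\|_F\|B'\|_Fb^{2k-2}\le Nb^{2k}$. The coefficient is therefore bounded in modulus by that of $(1-b^2x)^{-N/2}$, which is $b^{2k}\prod_{j<k}\frac{N+2j}{2+2j}$. Since $\E[x^k]=\prod_{j<k}\frac{1+2j}{d'+2j}$, the claimed bound follows. For $b<1$ the series converges absolutely and uniformly in $x\in[0,1]$.\qed

\subsection{Proof of Lemma \ref{Lem_Wishart}}
The matrix $ZZ^\top$ is unchanged when $Z$ is multiplied from the right by an orthogonal matrix. We may therefore give $V$ and $V'$ Haar-distributed eigenvectors and bound the total variation distance between the resulting laws of $Z$.

Let $\mathcal I$ be the set of indices at which $\lambda_i(V)$ or $\lambda_i(V')$ is nonzero, so that $\#\mathcal I\le\bar m/2$. Change the eigenvalues with index in $\mathcal I$ one at a time. In a step from $\beta$ to $\beta'$, condition on the eigenvectors belonging to the other indices of $\mathcal I$. As in the proof of Proposition \ref{Prop_MA}, what remains is the model of Lemma \ref{Lem_RankOne} in dimension $d'\ge\bar m/2$, with $B=\beta\Id_d$ and $B'=\beta'\Id_d$. By homogeneity,
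$$\|\ell_B-\ell_{B'}\|_{L^2}^2=\sum_{k\ge1}P_k(\Id_d,\Id_d)(\beta^k-\beta'^k)^2\ ,\qquad|P_k(\Id_d,\Id_d)|\le\frac d{d'}\max\Big\{1,\frac d{d'}\Big\}^{k-1}\ .$$
The norm assumption gives $\max\{\beta^2,\beta'^2\}\max\{1,d/d'\}\le\frac18$. The sum is thus at most
$$(\beta-\beta')^2\,\frac{2d}{\bar m}\sum_{k\ge1}k^28^{1-k}\le4(\beta-\beta')^2\frac d{\bar m}\ .$$
The step costs at most $|\beta-\beta'|\sqrt{d/\bar m}$ in total variation, and summing over the steps proves the lemma.\qed

\end{document}
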